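\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deft}[Thm]{Definition}
\newtheorem{rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fp}{\mathfrak p}
\newcommand{\UU}{\mathbf U}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sub}{\subseteq}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\slope}{sl}

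\begin{document}
\title[Ideals of quantized Kac--Moody algebras]{Ideals of quantized Kac--Moody algebras (Generic parameter)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 17B37, 17B67, 16D25, 16P90.}
\thanks{Key Words: Primitive ideals, quantized enveloping algebras, Kac--Moody algebras, growth.}

\begin{abstract}
The simple modules of a quantized enveloping algebra are too many to be listed, and one asks instead for their annihilators. In finite type, these were studied in the 1990s by Joseph and Letzter. For infinite dimensional Kac--Moody algebras, the tools of that theory are not available. In this paper, we treat the quantized enveloping algebra $\UU$ of an indecomposable symmetrizable Kac--Moody algebra of affine or indefinite type, with transcendental parameter. In indefinite type, we prove that every nonzero ideal of a central reduction of $\UU$ contains all Chevalley generators $E_i,F_i$. This determines all prime and all primitive ideals of $\UU$. In affine type, we prove that every proper quotient of a central reduction has polynomial growth, and that the reduction is simple exactly when the canonical central element does not act as $\pm1$. The indefinite case rests on a growth gap: every proper graded quotient of the positive part has strictly smaller exponential growth.
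\end{abstract}
\maketitle

\section{Introduction}
Primitive ideals give a coarse classification of the simple modules of an algebra, which is often within reach when the modules themselves are not. For a semisimple Lie algebra, Duflo \cite{Du} proved that each primitive ideal of the enveloping algebra is the annihilator of a simple highest weight module. The parallel theory for quantized enveloping algebras of finite type is due to Joseph and Letzter; see \cite{JL1} and the book \cite{J}.

An indecomposable Kac--Moody algebra which is not of finite type is either affine or indefinite. For the ordinary enveloping algebras of such Lie algebras, Chari \cite{C1} computed the annihilators of Verma modules in the symmetrizable case. Biswal and Sierra \cite{BS} showed that, in affine type, the central reductions of nonzero level are simple and the proper quotients at level zero have polynomial growth. The ideals at level zero are investigated further in \cite{PS}. Results of the same kind hold for the Virasoro algebra \cite{PT} and for non-diagonal locally simple Lie algebras \cite{PP}. On the quantum side, the Kac--Moody case was taken up in \cite{J,JL2}, but we know of no earlier description of the primitive ideals for any quantized algebra $\UU$ of indefinite type, nor of a quantum version of \cite{BS}.

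Three obstacles stand in the way. First, the problem cannot be settled by letting $q$ tend to $1$. A central character need not have a classical limit and, as the weight spaces of $\UU$ are infinite dimensional, a quotient of $\UU$ may collapse in the limit. Second, $\UU$ does not come with a Lie algebra inside it, with which an ideal could be intersected. Third, in indefinite type $\UU$ grows exponentially, and neither the root multiplicities nor the commutators of imaginary root vectors are known explicitly.

Our starting point is an idea from the theory of weight modules. Daneshvar, Kiamehr and Yousofzadeh \cite[Theorems 2.2 and 3.2]{DKY}, building on Chari \cite{C2}, use integrability at level zero to find a vector which is killed by all root vectors on the positive side of a linear functional. Their functional defines a nonstandard triangular decomposition, and the vector is reached by making a set of obstructing roots as small as possible. We apply this to the adjoint module of an indefinite Kac--Moody algebra, which is also integrable and has no highest or lowest weight. In place of one vector, we obtain a sequence of real root vectors which are eventually extremal for any prescribed finite set of roots (Lemma~\ref{sequence}).

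In this paper, we use these vectors to determine the ideals of $\UU$. In indefinite type, every nonzero ideal of a central reduction $\UU_\chi$ contains all $E_i$ and $F_i$. Over $\CC$, it follows that the annihilator of each simple module of dimension greater than one is centrally generated, and that the analogue of Duflo's theorem holds. In affine type, we obtain the quantum analogues of the two theorems of Biswal and Sierra. See Theorem~\ref{main} for the statements. We assume throughout that $q$ is transcendental, and we do not classify the ideals in affine type at level zero.

The argument in indefinite type has three stages. Let $\fn$ be the positive part of the Kac--Moody algebra. The extremal vectors show that every nonzero ideal of $U(\fn)$ meets $\fn$. Together with a study of the zeros of the Weyl--Kac denominator, this yields a growth gap for the proper graded quotients of $U(\fn)$, similar to growth tightness of groups \cite{GH}. A statement about dimensions does survive specialization, so the gap passes to the positive part $\UU^+$. Next, we show that every nonzero ideal of $\UU_\chi$ meets $\UU^+$. Finally, we construct subspaces of $\UU^+$ which behave as root spaces. By the gap, every nonzero ideal meets one of them, and one commutator then puts an element $K_\alpha-K_{-\alpha}$ in the ideal. The plan of bounding growth before proving simplicity comes from \cite{BS}.

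The paper has two further sections. Section~2 contains the preparatory material in three subsections, devoted in turn to general facts on ideals, to the algebra $U(\fn)$, and to quantized Kac--Moody algebras. The main theorem is stated and proved in Section~3.

\section{Preliminaries}
\subsection{General facts}
All fields have characteristic zero, and ideals are two-sided. Let $L$ be a Lie algebra over a field $k$. We write $U(L)$ and $S(L)$ for its enveloping and symmetric algebras, $\gr u\in S(L)$ for the symbol of $u\in U(L)$, and $u\cdot x$ for the adjoint action of $u$ on $x\in L$.

\begin{deft}
A domain $R$ is \emph{saturated} if, for each nonzero ideal $J$ of $R$ and all $a,b\in R$ with $a\ne0$, the inclusion $Jb\sub Ra$ implies $b\in Ra$.
\end{deft}

\begin{lem}\label{sat}
Let $\fa$ be a Lie algebra.
\begin{itemize}
\item[(i)] Let $V$ be an $\fa$-module with no nonzero finite dimensional submodule. If $p\in S(V)$ and $\fa p\sub kp$, then $p\in k$.
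\item[(ii)] If $\fa$ has no nonzero finite dimensional ideal, then $U(\fa)$ is saturated.
\end{itemize}
\end{lem}
\begin{proof}
(i) Otherwise we may take $p\neq0$ homogeneous of degree $d\ge1$. View $p$ as a symmetric tensor and write $p=\sum v_j\ot w_j$, with $v_j\in V$ and with linearly independent $w_j\in V^{\ot(d-1)}$. Let $V_0\neq0$ be the span of the $v_j$. Reducing the first factor modulo $V_0$ in the relation $xp\in kp$ gives $xv_j\in V_0$ for all $x\in\fa$. So $V_0$ is a finite dimensional submodule, a contradiction.

(ii) Let $J,a,b$ be as in the definition, with $Jb\sub U(\fa)a$ and $b\neq 0$. The ideal $\gr J$ of the factorial ring $S(\fa)$ is stable under the derivations $\{x,\cdot\}$, $x\in\fa$, of the adjoint action. Let $g$ be the greatest common divisor of its elements. If $gy\in\gr J$, then $g$ divides $\{x,gy\}$ and hence $\{x,g\}y$. These $y$ have no common factor, so $g$ divides $\{x,g\}$. Comparing degrees gives $\{x,g\}\in kg$, and $g$ is constant by (i).

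For each $0\ne y\in J$, the symbol $\gr a$ divides $\gr y\,\gr b$. Therefore $\gr a$ divides $\gr b$. So there is $c\in U(\fa)$ such that $b-ca$ has smaller degree than $b$. As $J(b-ca)\sub U(\fa)a$, we conclude by induction on the degree.
\end{proof}

The first step of the next proof is a device from the theory of generalized identities \cite{Ma}.

\begin{Pro}\label{elim}
Let $R$ be a saturated subalgebra of an algebra $B$. Suppose that $B$ is a free right $R$-module with a basis $(b_m)$ indexed by a well-ordered set, and put $B_{<m}:=\bigoplus_{m'<m}b_{m'}R$. Suppose that there are automorphisms $\sigma_m$ of $R$ with
\[cb_m\in b_m\sigma_m(c)+B_{<m}\qquad(c\in R).\]
Then each nonzero ideal $I$ of $B$ contains an element $\xi a$, where $0\ne a\in R$, $0\neq\xi\in B$ and, for some $m$, we have $c\xi=\xi\sigma_m(c)$ for all $c\in R$.
\end{Pro}
\begin{proof}
Each $B_{<m}$ is an $R$-bimodule, and leading terms show that $B$ is torsion free over $R$ on both sides. Choose $u\in I\cap(b_ma+B_{<m})$ with $0\neq a\in R$ and $m$ minimal. Put $\sigma:=\sigma_m$ and $a':=\sigma^{-1}(a)$. For $c\in R$, the element $a'cu-u\sigma(c)a$ lies in $I\cap B_{<m}=0$. Thus
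\begin{equation}\label{acu}
a'cu=u\sigma(c)a\qquad(c\in R).
\end{equation}
In particular $Ju\sub Ba$ for $J:=Ra'R$.

We claim that every $v\in B$ with $Jv\sub Ba$ lies in $Ba$. Let $b_nb$, with $b\in R$, be the leading term of $v$. Since $Ba=\bigoplus b_{m'}Ra$, we have $\sigma_n(J)b\sub Ra$, and so $b\in Ra$. Then $v-b_nb$ has the same property as $v$ and a smaller leading index. The claim follows by induction.

Hence $u=\xi a$ for some $\xi\ne0$, and (\ref{acu}) becomes $a'c\xi=\xi a\sigma(c)$. The case $c=1$ reads $a'\xi=\xi a$. So $a'(c\xi-\xi\sigma(c))=0$, and we cancel $a'$.
\end{proof}

\begin{Thm}\label{criterion}
Let $L$ be a Lie algebra such that each nonzero element of $U(L)$ acts on $L$ as an operator of infinite rank. Then each nonzero ideal $I$ of $U(L)$ contains a nonzero element of $L$.
\end{Thm}
\begin{proof}
Let $L_n$ be the free product of $L$ and the free Lie algebra on $x_1,\dots,x_n$. A \emph{substitution} is a homomorphism $L_n\to L$ which is the identity on $L$. Let $M_n\sub L_n$ and $T_n\sub U(L_n)$ be the sums of the homogeneous components of degree at most one in each $x_i$.

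\smallskip\noindent\emph{Step 1. For each finite dimensional $V\sub M_n$, some substitution is injective on $V$.}
This is trivial for $n=0$. For $n\geq1$, we have $V\sub V'+E\cdot x_n$ with finite dimensional $V'\sub M_{n-1}$ and $E\sub T_{n-1}$. Apply the PBW theorem to a homogeneous basis of $L_{n-1}$. After enlarging $V'$, we may assume that $E$ lies in the span of the ordered monomials in a basis of $V'$. By induction, there is a substitution $\pi$ of $L_{n-1}$ which is injective on $V'$. By the PBW theorem for $L$, its extension to $U(L_{n-1})$ is injective on $E$.

We now use the argument of Amitsur's lemma \cite{Am}. Choose $x\in L$ for which the map
\[\pi(E)\longrightarrow L/\pi(V'),\qquad u\mapsto u\cdot x,\]
has maximal rank, and let $u_0$ be in its kernel. If $u_0\cdot y\notin\pi(E)\cdot x+\pi(V')$ for some $y\in L$, then $x+ty$ gives a larger rank for all but finitely many $t\in k$. So $u_0$ has finite rank, whence $u_0=0$. Extending $\pi$ by $x_n\mapsto x$ completes the step.

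\smallskip\noindent\emph{Step 2. No nonzero $w\in L_1$ is killed by all substitutions.}
Otherwise the same holds for a nonzero homogeneous component of $w$, say of degree $n$, and for its full linearization. The latter is a nonzero element of $M_n$, contrary to Step~1.

\smallskip\noindent\emph{Step 3. The ideal $I'$ of $U(L_1)$ generated by $I$ contains a nonzero element of $L_1$.}
Let $F$ be the free Lie algebra on the vector space $U(L)x_1$, a free $U(L)$-module of rank one. Comparing universal properties, we get $L_1=F\rtimes L$. For $l\in L$, $w\in F$ and $u$ in a basis of $U(L)$, we have
\[[l+w,ux_1]=lux_1+[w,ux_1].\]
If $l+w\neq0$, these elements span an infinite dimensional space: look at the terms of degree one if $l\ne0$, and at the generators $ux_1$ not occurring in $w$ if $l=0$. So $L_1$ has no nonzero finite dimensional $F$-submodule. By Lemma~\ref{sat}(ii), $U(F)$ is saturated. By Lemma~\ref{sat}(i), applied to symbols, the centralizer of $F$ in $U(L_1)$ is $k$. Proposition~\ref{elim} applies to $U(F)\sub U(L_1)$, with $\sigma_m={\rm id}$ and with a PBW basis of $U(L)$, well-ordered compatibly with the degree. It gives $0\ne f\in I'\cap U(F)$.

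The element $f$ lies in the free associative algebra on some $s\ge2$ of the free generators of $F$. We may assume that its leading word, in the degree-lexicographic order, has length $d\ge1$. Modulo $I'$, the words of length at most $n$ in these generators are spanned by those having no subword equal to the leading word. There are at most $(n+1)s^d(s^d-1)^{n/d}$ of the latter. For a prime $n$, the Lie elements of degree $n$ form a space of dimension $(s^n-s)/n$, which is larger when $n$ is large. So $I'\cap F\ne0$.

\smallskip
Every substitution maps $I'$ into $I$. The theorem follows from Steps 2 and 3.
\end{proof}

\subsection{On the positive part of a Kac--Moody algebra}
From now on, $A$ is an indecomposable symmetrizable generalized Cartan matrix of size $r$, of affine or indefinite type. Let $\fg=\fn_-\oplus\fh\oplus\fn$ be the Kac--Moody algebra of $A$ over $k$; our reference is \cite{K}. We use the Chevalley generators $e_i,f_i$, the simple roots $\alpha_i$, the root lattice $Q\supseteq Q_+$, the set $\Delta_+$ of positive roots, the Weyl group $W$, the height function $\hgt$, and the multiplicities $m_\alpha:=\dim\fg_\alpha$. The invariant form is normalized so that $(\alpha_i,\alpha_i)\in2\ZZ^{>0}$. Recall that $(\alpha,\alpha)\le\max_i(\alpha_i,\alpha_i)$ for each root $\alpha$, and that
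\begin{equation}\label{bracket}
\lambda([x,y])=(x,y)(\lambda,\alpha)\qquad(x\in\fg_\alpha,\ y\in\fg_{-\alpha},\ \lambda\in\fh^*).
\end{equation}
The word \emph{graded} refers to the grading by $Q$.

\begin{lem}\label{n-sat}
The algebra $U(\fn)$ is saturated.
\end{lem}
\begin{proof}
Since $\ad e_i$ raises heights, a nonzero finite dimensional ideal of $\fn$ would contain a nonzero element killed by all $\ad e_i$. Let $y\in\fg_\beta$ be a nonzero component of that element. By integrability, $(\beta,\alpha_i)\ge0$ for all $i$. As $A$ is not of finite type, \cite[Theorem 4.3]{K} forces $(\beta,\alpha_i)=0$ for all $i$. Then $[f_i,y]=0$ for all $i$, contrary to \cite[Lemma 1.5]{K}. Now apply Lemma~\ref{sat}(ii).
\end{proof}

In affine type, the growth estimate that we need is contained in \cite{BS}.

\begin{Pro}\label{affine}
Let $A$ be affine and let $J$ be a nonzero graded ideal of $U(\fn)$. Then $\sum_{\hgt\beta\le N}\dim(U(\fn)/J)_\beta$ is bounded by a polynomial in $N$.
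\end{Pro}
\begin{proof}
We may assume that $k$ is algebraically closed. Realize $\fn$ in the (twisted) loop algebra $\mathcal L$, with loop variable $t$. It contains the part $\mathcal L_{>0}$ of positive $t$-degree with finite codimension. Biswal and Sierra fix a weight basis of $\mathcal L$, whose elements they call letters, and a monomial order on $S(\mathcal L)$. They prove in \cite[Proposition 3.1]{BS} that, for each nonzero $\mathcal L_{>0}$-submodule $M$ of $S^m(\mathcal L)$, there is $n_0$ such that every product of $m$ letters of $t$-degree at least $n_0$ is the leading monomial of an element of $M$. Take $M=\gr J\cap S^m(\fn)\ne0$. Then $S(\fn)/\gr J$ is spanned by the monomials having fewer than $m$ letters of $t$-degree at least $n_0$. The number of these of height at most $N$ is polynomially bounded.
\end{proof}

For the rest of this subsection, $A$ is indefinite. By \cite[Theorem 5.6 and Proposition 5.5]{K}, there is $\vartheta\in\Delta_+$, all of whose positive multiples are roots, with
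\begin{equation}\label{theta}
(\vartheta,\alpha_i)<0\qquad(1\le i\le r).
\end{equation}
As $(\vartheta,\alpha)<0$ for all $\alpha\in\Delta_+$, we see that
\begin{equation}\label{neg}
\text{for each $\alpha\in\Delta_+$, there is $i$ with $(\alpha,\alpha_i)<0$.}
\end{equation}
The following lemma is our substitute for \cite[Theorem 2.2]{DKY}.

\begin{lem}\label{sequence}
Let $\Phi$ be a nonempty finite set of roots. There are a real quadratic irrational $\tau>1$ and $\zeta,\zeta'\in Q\ot\QQ(\tau)$ such that:
\begin{itemize}
\item[(i)] the elements $\beta_n:=\tau^n\zeta+\tau^{-n}\zeta'$ $(n\ge0)$ are distinct real roots, infinitely many of which are positive;
\item[(ii)] $(\zeta,\alpha)\neq0$ for all $\alpha\in\Phi$;
\item[(iii)] for large $n$, we have $[\fg_\alpha,\fg_{\beta_n}]=0$ for all $\alpha\in\Phi$ with $(\zeta,\alpha)>0$.
\end{itemize}
\end{lem}
\begin{proof}
Choose a real root $\beta$ for which $\{\alpha\in\Phi\mid(\beta,\alpha)=0\}$ has minimal cardinality. Call a root $\alpha$ \emph{good} if $(\beta,\beta')$ is unbounded as $\beta'$ runs over the real roots with $(\beta',\alpha)\neq0$. We claim that all roots are good.

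Suppose that $\beta$ is not good. Then $(w\beta,\alpha_i)=(\beta,w^{-1}\alpha_i)$ is bounded on $W$ for each $i$, and hence so is $(w\beta,\vartheta)$. By (\ref{theta}), the orbit $W\beta$ is finite. An element of maximal height in it is positive and contradicts (\ref{neg}). So $\beta$ is good.

Next let $\gamma$ be a good real root and let $\alpha$ be a root with $(\gamma,\alpha)\neq0$. Take a real root $\beta'$ with $(\beta',\gamma)\ne0$. If $(\beta',\alpha)=0$, then the real root $\beta'':=s_{\beta'}\gamma$ satisfies
\[(\beta'',\alpha)=(\gamma,\alpha)\ne0\quad\text{and}\quad|(\beta,\beta'')|\ge|(\beta,\beta')|-|(\beta,\gamma)|.\]
So $\alpha$ is good. The claim now follows from (\ref{neg}) and the connectedness of the Dynkin diagram.

Let $\alpha_*\in\Phi$. By the claim, there is a real root $\beta'$ with $(\beta',\alpha_*)\ne0$ such that the integer $p:=4(\beta,\beta')^2/((\beta,\beta)(\beta',\beta'))$ exceeds $4$. On the plane spanned by $\beta$ and $\beta'$, the element $w:=s_\beta s_{\beta'}$ has determinant $1$ and trace $p-2\ge3$. Its eigenvalues there are conjugate irrationals $\tau>1$ and $\tau^{-1}$. Decompose $\beta=\zeta+\zeta'$ accordingly. The vectors $\zeta,\zeta'$ are Galois conjugate and span the plane. Thus a root is orthogonal to $\zeta$ only if it is orthogonal to both $\beta$ and $\beta'$.

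It follows that, for large $n$, the real root $\beta_n=w^n\beta$ is orthogonal neither to $\alpha_*$ nor to any $\alpha\in\Phi$ with $(\beta,\alpha)\ne0$. By the choice of $\beta$, we must have $(\beta,\alpha_*)\neq0$. As $\alpha_*$ was arbitrary, $\beta$ is orthogonal to no element of $\Phi$, and (ii) holds. Replacing $\beta$ by $-\beta$ if necessary, we get (i). Finally, if $(\zeta,\alpha)>0$, then $(\beta_n+\alpha,\beta_n+\alpha)\to\infty$, which gives (iii).
\end{proof}

\begin{Thm}\label{meets}
Each nonzero ideal of $U(\fn)$ contains a nonzero element of $\fn$.
\end{Thm}
\begin{proof}
By Theorem~\ref{criterion}, it is enough to show that no $0\neq u\in U(\fn)$ acts on $\fn$ with finite rank. The space of elements of finite rank is stable under $\ad\fh$, so suppose that $u$ is a homogeneous one. Then $u$ kills all but finitely many root spaces of $\fn$. Let $d\geq1$ be the PBW degree of $u$. Write $u$ as a combination of ordered monomials in linearly independent vectors $x_i\in\fg_{\gamma_i}$, $1\le i\le l$, and choose $y_i\in\fg_{-\gamma_i}$ with $(x_i,y_j)=\delta_{ij}$. Let $\Phi$ be the set of roots which are sums of at most $2d$ terms $\pm\gamma_i$. Take $\zeta,\zeta',\beta_n$ from Lemma~\ref{sequence}, and $0\neq v_n\in\fg_{\beta_n}$.

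We compute with $v_n$ as one does for the leading term of the Shapovalov form. Consider a word $z_1\cdots z_m$ of total weight zero, whose letters are root vectors or elements of $\fh$. Assume that each root which is the sum of the weights of some of its letters lies in $\Phi$. Define its \emph{size} $e$ as the number of letters in $\fh$ plus half the number of root vectors. We claim that there is a polynomial $P$ on $\fh^*$ of degree at most $e$ such that $z_1\cdots z_m\cdot v_n=P(\beta_n)v_n$ for large $n$, and whose component of degree $e$ is
\begin{equation}\label{wick}
\prod_{z_j\in\fh}\lambda(z_j)\ \sum\ \prod_{\{s<t\}}\lambda([z_s,z_t]).
\end{equation}
The sum is over all partitions of the positions of the root vectors into pairs $\{s<t\}$ such that $z_s\in\fg_\alpha$ and $z_t\in\fg_{-\alpha}$ for some $\alpha$ with $(\zeta,\alpha)>0$.

We use induction on $m$. A letter $z_j\in\fh$ acts as $\beta_n(z_j)$ plus a constant, and can be removed. If there is no such letter and $m>0$, then by Lemma~\ref{sequence}(ii), some $z_s$ has weight $\alpha$ with $(\zeta,\alpha)>0$. It kills $v_n$ for large $n$, so
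\[z_1\cdots z_m\cdot v_n=\sum_{t>s}z_1\cdots\widehat{z_s}\cdots[z_s,z_t]\cdots z_m\cdot v_n.\]
A nonzero word on the right has size $e$ if $z_t$ has weight $-\alpha$, and size $e-\frac12$ otherwise. The claim follows.

Let $x_1^{d_1}\cdots x_l^{d_l}$ be a monomial of degree $d$ occurring in $u$ with coefficient $c\ne0$. Put
\[a:=\prod_{(\zeta,\gamma_i)<0}y_i^{d_i}\quad\text{and}\quad b:=\prod_{(\zeta,\gamma_i)>0}y_i^{d_i}.\]
By the claim, $aub\cdot v_n=P(\beta_n)v_n$ for large $n$, with $\deg P\le d$. By (\ref{bracket}), a nonzero term of (\ref{wick}) pairs each $x_i$ with a copy of $y_i$. So only the chosen monomial contributes in degree $d$. All such pairings are allowed, by the placement of $a$ and $b$. Hence the component of degree $d$ of $P$ is
\[P_d(\lambda)=\pm c\prod_i d_i!\,(\lambda,\gamma_i)^{d_i},\]
and $P_d(\zeta)\ne0$. Here we embed $\QQ(\tau)$ in an algebraic closure of $k$.

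On the other hand, if $\beta_n$ is positive and $n$ is large, then $b\cdot v_n$ lies in a weight space of $\fn$ which is killed by $u$. So the Laurent polynomial $P(t\zeta+t^{-1}\zeta')$ vanishes at infinitely many points $t=\tau^n$. Its coefficient of $t^d$ is $P_d(\zeta)$, a contradiction.
\end{proof}

\begin{lem}\label{large}
Let $\fj$ be a nonzero graded ideal of $\fn$. There is $\gamma\in\Delta_+$ such that $\dim\fj_{\beta+\gamma}\ge m_\beta$ for all $\beta\in\Delta_+\setminus\{\gamma\}$.
\end{lem}
\begin{proof}
Let $\beta\neq\gamma$ be positive roots with $(\beta,\gamma)<0$, and let $0\ne x\in\fg_\gamma$. Then $\ad x$ is injective on $\fg_\beta$; this is a case of a theorem of Marquis \cite{Mq}. To check it, we may assume $k=\CC$, as $x$ is defined over a finitely generated field. The contravariant Hermitian form is positive definite on $\fn_-\oplus\fn$ \cite[Theorem 11.7]{K}. If $x^*\in\fg_{-\gamma}$ is the adjoint of $x$ and $0\neq y\in\fg_\beta$, then
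\[\|[x,y]\|^2=\|[x^*,y]\|^2-(\beta,\gamma)\|x\|^2\|y\|^2>0.\]

Now let $\fj_{\gamma_0}\ne0$. Replacing $\vartheta$ by a multiple, assume $\hgt\vartheta>\hgt\gamma_0$. Applying a nonzero element of $\fg_\vartheta$ repeatedly, we get $\fj_\gamma\ne0$ for $\gamma=\gamma_0+n\vartheta$ and all $n\ge0$. For large $n$, we have $(\gamma,\beta)<0$ for all $\beta\in\Delta_+$. A nonzero element of $\fj_\gamma$ then embeds $\fg_\beta$ in $\fj_{\beta+\gamma}$ for each $\beta\neq\gamma$.
\end{proof}

\subsubsection{The growth gap}
Let $\Omega$ be the set of real linear functionals $\omega$ on $Q$ whose coordinates $\omega_i:=\omega(\alpha_i)$ are all positive. For a graded subquotient $\fa$ of the Lie algebra $\fn$ and $\omega\in\Omega$, put
\[H_\fa(\omega):=\sum_{\beta\in Q_+}\dim U(\fa)_\beta\,e^{-\omega(\beta)}=\prod_{\alpha\in\Delta_+}(1-e^{-\omega(\alpha)})^{-\dim\fa_\alpha}\in[1,\infty].\]
This is finite if and only if $\sum_\alpha\dim\fa_\alpha\,e^{-\omega(\alpha)}$ is finite.

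\begin{Pro}\label{pole}
There is $\omega^\circ\in\Omega$ such that $sH_\fn(\omega^\circ+s\hgt)$ has a finite nonzero limit as $s\to0^+$. In particular, $\sum_{\alpha\in\Delta_+} m_\alpha e^{-\omega^\circ(\alpha)}=\infty$.
\end{Pro}
\begin{proof}
Let $\rho$ be a Weyl vector and put
\[D(\omega):=\sum_{w\in W}\det(w)\,e^{-\omega(\rho-w\rho)}.\]
This is a power series in the $e^{-\omega_i}$ with coefficients $0,\pm1$, so it converges on the open unit polydisc. By the denominator identity \cite[\S10.4]{K}, we have $DH_\fn=1$ on $Y:=\{\omega\in\Omega\mid H_\fn(\omega)<\infty\}$. Each $\gamma=\rho-w\rho$ satisfies $(\gamma,\gamma)=2(\rho,\gamma)$. With $\partial_i:=\partial/\partial\omega_i$, this gives the equation underlying Peterson's recursion for root multiplicities:
\begin{equation}\label{pde}
\sum_{i,j}(\alpha_i,\alpha_j)\partial_i\partial_jD+\sum_i(\alpha_i,\alpha_i)\partial_iD=0.
\end{equation}

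The set $Y$ is stable under increasing the coordinates, and it contains $\omega$ if all $\omega_i>\log r$. The Lie algebra $\bigoplus_{j\ge1}\fg_{j\vartheta}$ is infinite dimensional, and it is free on homogeneous generators by \cite[Corollary 11.12]{K}. So $U(\fn)$ contains a free algebra on two homogeneous generators, and $Y\ne\Omega$. Hence the boundary $\Sigma$ of $Y$ in $\Omega$ is nonempty.

Let $\omega\in\Sigma$. Then $\omega+s\hgt$ is interior to $Y$ for $s>0$, and interior to $\Omega\setminus Y$ for small $s<0$. So $H_\fn(\omega+s\hgt)$ is a power series in $e^{-s}$ with nonnegative coefficients and radius of convergence $1$. By Pringsheim's theorem, it is singular at $s=0$. Thus $D(\omega+s\hgt)$ has a zero of finite order at $s=0$. Choose $\omega^\circ\in\Sigma$ for which this order $m\geq1$ is minimal. We must show that $m=1$.

Put $\partial:=\sum_i\partial_i$ and $\varphi:=\partial^{m-1}D$. Then $D,\partial D,\dots,\partial^{m-1}D$ vanish on $\Sigma$, and $\partial\varphi(\omega^\circ)\ne0$. Near $\omega^\circ$, the zero set of $\varphi$ is therefore a smooth analytic hypersurface, which meets each nearby line of direction $\hgt$ once. Each such line also meets $\Sigma$ near $\omega^\circ$. So, in a neighbourhood of $\omega^\circ$ to which we now restrict, $\Sigma=\{\varphi=0\}$ and $D=\varphi^mg$ with $g$ analytic and nowhere zero.

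Write $\nabla f:=\sum_i(\partial_if)\alpha_i$. In the interior of $Y$, we have
\[\frac{\nabla D}{D}(\omega)=\sum_{\alpha\in\Delta_+}\frac{m_\alpha\,\alpha}{e^{\omega(\alpha)}-1}=:\mu(\omega).\]
The reflection $s_i$ permutes $\Delta_+\setminus\{\alpha_i\}$ and preserves multiplicities, and $\omega(\alpha)>\omega(s_i\alpha)$ if $(\alpha,\alpha_i)>0$. Grouping $\alpha$ with $s_i\alpha$, we get $(\mu(\omega),\alpha_i)\le(\alpha_i,\alpha_i)/(e^{\omega_i}-1)$. Hence, for $\omega\in\Sigma$, the nonzero vector
\[\eta(\omega):=\lim_{s\to0^+}s\,\mu(\omega+s\hgt)=m\,\frac{\nabla\varphi(\omega)}{\partial\varphi(\omega)}\]
has nonnegative coordinates and satisfies $(\eta(\omega),\alpha_i)\le0$ for all $i$.

Suppose that $m\ge2$. Substitute $D=\varphi^mg$ in (\ref{pde}), divide by $\varphi^{m-2}$ and restrict to $\Sigma$. We get $(\eta(\omega),\eta(\omega))=0$. So $(\eta(\omega),\alpha_i)=0$ for each $i$ in the support of $\eta(\omega)$. By \cite[Corollary 4.3]{K}, all components of this support are affine subdiagrams. There are finitely many subdiagrams, and being supported in a given one is a closed condition. So there are a subdiagram $S$ with affine components and a nonempty open subset $\Sigma'$ of $\Sigma$ on which $\partial_j\varphi=0$ for all $j\notin S$.

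The vector fields $\partial_j$, $j\notin S$, are then tangent to $\Sigma'$. Fix $\omega\in\Sigma'$. The function $D$ remains zero when the coordinates $\omega_j$, $j\notin S$, are varied slightly, and hence, by analyticity, when they take any positive values. Letting them tend to infinity, we obtain $\prod(1-e^{-\omega(\alpha)})^{m_\alpha}=0$, where $\alpha$ runs over the positive roots supported in $S$. But these roots have bounded multiplicities, so the product converges to a nonzero number. This contradiction gives $m=1$.
\end{proof}

\begin{Thm}\label{gap}
Let $J$ be a nonzero graded ideal of $U(\fn)$.
\begin{itemize}
\item[(i)] There is $0<\epsilon<1$ with $\sum_\beta\dim(U(\fn)/J)_\beta\,e^{-(1-\epsilon)\omega^\circ(\beta)}<\infty$.
\item[(ii)] There is $\alpha\in\Delta_+$ of prime height with
\[m_\alpha>\sum_{\omega^\circ(\beta)\le\omega^\circ(\alpha)}\dim(U(\fn)/J)_\beta.\]
\end{itemize}
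\end{Thm}
\begin{proof}
(i) By Theorem~\ref{meets}, $\fj:=J\cap\fn$ is a nonzero graded ideal of $\fn$, and $U(\fn)/J$ is a quotient of $U(\fn/\fj)$. Lemma~\ref{large} and Proposition~\ref{pole} give $H_\fj(\omega^\circ+s\hgt)\to\infty$ as $s\to0^+$. Since $H_\fn=H_\fj H_{\fn/\fj}$, we get
\[\lim_{s\to0^+}s\sum_{n\ge0}Z_ne^{-sn}=0,\quad\text{where}\quad Z_n:=\sum_{\hgt\beta=n}\dim U(\fn/\fj)_\beta\,e^{-\omega^\circ(\beta)}.\]
So $Z_n<1$ for some $n\geq1$. As $U(\fn/\fj)$ is generated in height one, $Z_{n+n'}\le Z_nZ_{n'}$ for all $n,n'$. Therefore $Z_n$ decays exponentially. This proves (i), because $\omega^\circ/\hgt$ lies between two positive constants on $Q_+\setminus\{0\}$.

(ii) If not, then by (i), there is $C$ such that $m_{\alpha'}\le Ce^{(1-\epsilon)\omega^\circ(\alpha')}$ for all positive roots $\alpha'$ of prime height. Let $\alpha\in\Delta_+$. By (\ref{neg}) and $\mathfrak{sl}_2$-theory, $m_{\alpha+\alpha_i}\ge m_\alpha$ for some $i$. Repeating this, we reach a root $\alpha'$ with $m_{\alpha'}\ge m_\alpha$, whose height is the first prime after $\hgt\alpha$. By the prime number theorem, $\omega^\circ(\alpha')\le(1+\epsilon)\omega^\circ(\alpha)$ if $\hgt\alpha$ is large. So $m_\alpha\le Ce^{(1-\epsilon^2)\omega^\circ(\alpha)}$ for almost all $\alpha$. Then $\sum m_\alpha e^{-\omega^\circ(\alpha)}$ converges, contrary to Proposition~\ref{pole}.
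\end{proof}

\subsection{Quantized Kac--Moody algebras}\label{quantum}
Here $A$ is again affine or indefinite. Let $\FF$ be a field and let $q\in\FF$ be transcendental over $\QQ$. Fix a free abelian group $\Gamma\supseteq Q$ of finite rank, with a bilinear map $\Gamma\times Q\to\ZZ$ extending the form on $Q$. This covers the versions both with and without degree operators. The $\FF$-algebra $\UU$ is generated by the group algebra $\FF[\Gamma]=\bigoplus_{\mu}\FF K_\mu$ and by $E_i,F_i$ $(1\le i\le r)$, subject to the quantum Serre relations and
\[K_\mu E_iK_{-\mu}=q^{(\mu,\alpha_i)}E_i,\quad K_\mu F_iK_{-\mu}=q^{-(\mu,\alpha_i)}F_i,\quad[E_i,F_j]=\delta_{ij}\frac{K_{\alpha_i}-K_{-\alpha_i}}{q_i-q_i^{-1}},\]
where $q_i:=q^{(\alpha_i,\alpha_i)/2}$. The coproduct is given by
\[K_\mu\mapsto K_\mu\ot K_\mu,\quad E_i\mapsto E_i\ot1+K_{\alpha_i}\ot E_i,\quad F_i\mapsto F_i\ot K_{-\alpha_i}+1\ot F_i,\]
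and is written $x\mapsto\sum x_{(1)}\ot x_{(2)}$. Let $\UU^+$ and $\UU^-$ be the subalgebras generated by the $E_i$ and the $F_i$ respectively. Let $x\mapsto x^-$ be the algebra isomorphism $\UU^+\to\UU^-$ with $E_i^-=F_i$. We use the following standard facts.

\begin{itemize}
\item[(Q1)] Multiplication gives $\UU\simeq\UU^-\ot\FF[\Gamma]\ot\UU^+$, and $\dim\UU^+_\beta=\dim U(\fn)_\beta$ for all $\beta$ \cite[3.2, 33.1]{L}.
\item[(Q2)] For $y\in\UU^-$, we have $[E_i,y]\in\UU^-K_{\alpha_i}+\UU^-K_{-\alpha_i}$. If $y$ commutes with all $E_i$, then $y\in\FF$ \cite[1.2.15, 3.1.6]{L}.
\item[(Q3)] There is a bilinear pairing $\langle\cdot,\cdot\rangle$ of $\UU^+\FF[Q]$ with $\UU^-\FF[Q]$ such that
\[\langle x,yy'\rangle=\sum\langle x_{(1)},y\rangle\langle x_{(2)},y'\rangle,\qquad\langle xx',y\rangle=\sum\langle x',y_{(1)}\rangle\langle x,y_{(2)}\rangle,\]
\begin{equation}\label{double}
\sum\langle x_{(1)},y_{(1)}\rangle\,y_{(2)}x_{(2)}=\sum\langle x_{(2)},y_{(2)}\rangle\,x_{(1)}y_{(1)}.
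\end{equation}
We have $\langle1,1\rangle=1$, $\langle E_i,F_i\rangle=(q_i^{-1}-q_i)^{-1}$, and $\langle xK_\mu,yK_\nu\rangle=q^{-(\mu,\nu)}\langle x,y\rangle$ for $x\in\UU^+_\beta$, $y\in\UU^-_{-\gamma}$. The last expression is zero unless $\beta=\gamma$ \cite[\S2.1]{T}.
\item[(Q4)] The form $\langle x,(x')^-\rangle$ on $\UU^+_\beta$ is symmetric, and $\langle x,x^-\rangle\ne0$ for each nonzero $x\in\UU^+_\beta$ defined over $\QQ(q)$. Indeed, it obeys the same recursion as Lusztig's form \cite[1.2.3]{L} and is a nonzero multiple of it, and the canonical basis is almost orthonormal \cite[14.2.3]{L}.
\end{itemize}

Put $\Gamma_0:=\{\mu\in\Gamma\mid(\mu,Q)=0\}$. The subalgebra $Z:=\FF[\Gamma_0]$ is central. For a character $\chi:\Gamma_0\to\FF^\times$, the \emph{central reduction} is
\[\UU_\chi:=\UU/(K_\mu-\chi(\mu)\mid\mu\in\Gamma_0).\]
Since $\Gamma/\Gamma_0$ is torsion free, we can write $\Gamma=\Gamma_0\oplus\Gamma_1$. Then $\UU_\chi\simeq\UU^-\ot\FF[\Gamma_1]\ot\UU^+$.

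\begin{rem}\label{reduction}
We pass from $\UU^+$ to $U(\fn)$ by two operations.

\smallskip\noindent$\bullet$ \emph{Specialization.} Let $\mathcal O$ be a valuation ring of $\FF$ dominating $\QQ[q]_{(q-1)}$. Its residue field $k$ has characteristic zero. Let $\UU^+_{\mathcal O}$ be the $\mathcal O$-algebra generated by the $E_i$. Finitely generated torsion free $\mathcal O$-modules are free, so the weight spaces of $\UU^+_{\mathcal O}$ are free. The generators of $k\ot_{\mathcal O}\UU^+_{\mathcal O}$ satisfy the Serre relations. By \cite[Theorem 9.11]{K} and (Q1), this algebra is $U(\fn)$. For a graded subspace $V\sub\UU^+$, let $\overline V\sub U(\fn)$ be the image of $V\cap\UU^+_{\mathcal O}$. This intersection is a direct summand in each weight, so
\[\dim_k\overline V_\beta=\dim_\FF V_\beta;\qquad\text{also}\qquad\overline V\;\overline{V'}\sub\overline{VV'}.\]
In particular, nonzero graded ideals specialize to nonzero graded ideals, and a product of nonzero homogeneous elements of $\UU^+$ is nonzero.

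\smallskip\noindent$\bullet$ \emph{Top components.} Given a real functional $\omega$ with all $\omega(\alpha_i)>0$, order $Q_+$ by the values of $\omega$, breaking ties lexicographically. This is a well-ordering compatible with addition. Let $\tp(a)$ be the highest nonzero component of $0\ne a\in\UU^+$. Then $\tp(ab)=\tp(a)\tp(b)$, so $\UU^+$ is a domain. For a nonzero ideal $J$, the span $\tp(J)$ of the top components of its elements is a nonzero graded ideal.
\end{rem}

\begin{Pro}\label{positive}
Each nonzero ideal $I$ of $\UU_\chi$ contains a nonzero element of $\UU^+$.
\end{Pro}
\begin{proof}
We first show that $\UU^+$ is saturated. Let $Jb\sub\UU^+a$, with $J\neq0$ and $a,b\neq0$. Assume for the moment that $J$ is graded and that $a,b$ are homogeneous. Let $\bar a$ span $\overline{\FF a}$. By dimensions, $\overline{\UU^+a}=U(\fn)\bar a$. For $V:=\UU^+a+\FF b$, we get $\overline J\,\overline V\sub U(\fn)\bar a$. So $\overline V=U(\fn)\bar a$ by Lemma~\ref{n-sat}, and $V=\UU^+a$ by dimensions. In general, $\tp(J)\tp(b)\sub\UU^+\tp(a)$, so $\tp(b)=c\tp(a)$ for a homogeneous $c$. We replace $b$ by $b-ca$ and use induction on the top weight.

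The elements $yK_\mu$, with $y$ in a homogeneous basis of $\UU^-$ and $\mu\in\Gamma_1$, form a basis of the right $\UU^+$-module $\UU_\chi$. Let $|y|$ be the degree of $y$ in the $F_i$. For $c\in\UU^+$, we have
\[c\,yK_\mu\equiv yK_\mu\,(K_{-\mu}cK_\mu)\]
modulo terms with smaller $|y|$. Well-order the basis compatibly with $|y|$. By Proposition~\ref{elim}, $I$ contains an element $\xi K_\mu a$, where $0\ne a\in\UU^+$ and $\xi\ne0$ centralizes $\UU^+$. It remains to show that $\xi$ is a scalar.

Write $\xi=\sum yK_\nu a_{y,\nu}$ with $a_{y,\nu}\in\UU^+$, and let $d$ be the largest $|y|$ that occurs. Let $b=a_{y,\nu}\ne0$ with $|y|=d$. Then $(K_{-\nu}cK_\nu)b=bc$ for all $c\in\UU^+$. So $\UU^+b$ is a nonzero ideal, and saturation gives $1\in\UU^+b$. Thus $b$ is a scalar. It follows that $K_\nu$ centralizes $\UU^+$, that is, $\nu=0$. Hence $\xi=y_0+\xi'$, where $0\neq y_0\in\UU^-$ is of degree $d$ and $\xi'$ involves only $|y|<d$.

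Suppose that $d>0$, and look at the terms with $|y|=d-1$ in $[E_i,y_0]+[E_i,\xi']=0$. The element $[E_i,y_0]$ consists of such terms, and their coefficients in $\UU^+$ are scalars. The corresponding coefficients of $[E_i,\xi']$ are $q^{-(\nu,\alpha_i)}E_ia_{y,\nu}-a_{y,\nu}E_i$, which have no constant term. So $[E_i,y_0]=0$ in $\UU_\chi$ for all $i$. As $\alpha_i$ and $-\alpha_i$ are distinct modulo $\Gamma_0$, the first part of (Q2) shows that the same holds in $\UU$. This contradicts the second part of (Q2).
\end{proof}

We next construct the substitutes for root spaces. The decomposition by slopes in the proof is of Harder--Narasimhan type; compare \cite{R}, the semicuspidal decompositions of \cite{TW}, and the slope subalgebras of \cite{N}.

\begin{Pro}\label{rootspace}
Let $\alpha\in\Delta_+$ have prime height. There is a subspace $P_\alpha\sub\UU^+_\alpha$ of dimension $m_\alpha$ such that, for each $0\neq x\in P_\alpha$, there is $y\in\UU^-$ with $[x,y]=K_\alpha-K_{-\alpha}$.
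\end{Pro}
\begin{proof}
Fix an injective homomorphism $\theta:Q\to\RR$, and put $\slope(\beta):=\theta(\beta)/\hgt\beta$ for $0\ne\beta\in Q_+$. Two elements have the same slope exactly when they are proportional. Call a sequence $(\beta_1,\dots,\beta_l)$ \emph{convex} if its slopes increase strictly. For $0\neq\gamma\in Q_+$, put
\[N_\gamma:=\sum_{0<\beta<\gamma,\ \slope(\beta)<\slope(\gamma)}\UU^+_\beta\,\UU^+_{\gamma-\beta},\]
and choose a complement $V_\gamma$ of $N_\gamma$ in $\UU^+_\gamma$. Let $\fn(\gamma)$ be the sum of the root spaces of $\fn$ of slope $\slope(\gamma)$, and put $X_\gamma:=U(\fn(\gamma))_\gamma$. We claim that $\dim V_\gamma=\dim X_\gamma$.

By the PBW theorem, $U(\fn)_\gamma\simeq\bigoplus X_{\beta_1}\ot\cdots\ot X_{\beta_l}$ under multiplication, where the sum is over the convex sequences with sum $\gamma$. The summands with $l\ge2$ lie in $\overline{N_\gamma}$. So $\dim V_\gamma\le\dim X_\gamma$.

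Attach to any sequence with sum $\gamma$ the polygonal path through the images of its partial sums under $(\hgt,\theta)$. The product $\UU^+_{\beta_1}\cdots\UU^+_{\beta_l}$ is contained in the product attached to the lower convex hull of its path, which is the path of a convex sequence. If the sequence is already convex, then replacing a factor $\UU^+_{\beta_j}$ by one of the summands of $N_{\beta_j}$ inserts a vertex strictly below the path. Hence $\UU^+_{\beta_1}\cdots\UU^+_{\beta_l}$ lies in the sum of $V_{\beta_1}\cdots V_{\beta_l}$ and the products attached to strictly lower convex paths. There are finitely many paths. Starting from the sequence $(\gamma)$, we find that the spaces $V_{\beta_1}\cdots V_{\beta_l}$ of convex sequences span $\UU^+_\gamma$. So
\[\dim\UU^+_\gamma\le\sum\prod_j\dim V_{\beta_j}\le\sum\prod_j\dim X_{\beta_j}=\dim U(\fn)_\gamma.\]
By (Q1), equality holds in each term, and the claim follows.

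A root of prime height is indivisible in $Q$. So $X_\alpha=\fg_\alpha$, and $\slope(\beta)\neq\slope(\alpha)$ for $0<\beta<\alpha$. Let $P_\alpha$ be the orthogonal complement of $N_\alpha$ for the form in (Q4). It has dimension $m_\alpha$. It is defined over $\QQ(q)$, so the form is nondegenerate on it.

Let $x,x'\in P_\alpha$ and $y:=(x')^-$. Index the components of the coproducts of $x$ and $y$ by $0\le\beta\le\alpha$, where the first tensor factor has weight $\beta$ and $-\beta$ respectively. Let $0<\beta<\alpha$. By (Q3) and the nondegeneracy of the pairing, the relation $\langle x,N_\alpha^-\rangle=0$ says that the $\beta$-component for $x$ vanishes if $\slope(\beta)<\slope(\alpha)$. Likewise, $\langle N_\alpha,y\rangle=0$ says that the $\beta$-component for $y$ vanishes if $\slope(\alpha-\beta)<\slope(\alpha)$, that is, if $\slope(\beta)>\slope(\alpha)$. In (\ref{double}), only components with the same index interact. So only $x\ot1$, $y\ot K_{-\alpha}$ and $K_\alpha\ot x$, $1\ot y$ contribute, and we obtain
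\[[x,y]=\langle x,y\rangle(K_{-\alpha}-K_\alpha).\]
If $x\ne0$, we can choose $x'$ with $\langle x,y\rangle=-1$.
\end{proof}

\section{Main results}
We keep the notation of \S\ref{quantum}. Thus $A$ is indecomposable, symmetrizable and not of finite type, $\FF$ is any field of characteristic zero, and $q\in\FF$ is transcendental over $\QQ$.

When $A$ is affine, let $\delta$ be the minimal positive imaginary root, so that $\Gamma_0\cap Q=\ZZ\delta$. The imaginary root vectors of Beck \cite{Be} in untwisted type, and of Damiani \cite{Da} in twisted type, provide elements $h_n\in\UU^+_{n\delta}$ and $h_{-n}\in\UU^-_{-n\delta}$ $(n\ge1)$ with
\begin{equation}\label{heis}
[h_n,h_l]=\delta_{n,-l}\,c_n\,(K_{n\delta}-K_{-n\delta}),\qquad c_n\in\FF^\times\qquad(n,l\ne0).
\end{equation}

\begin{lem}\label{count}
Let $I$ be a nonzero ideal of $\UU_\chi$, and let $\omega$ be a real functional with all $\omega(\alpha_i)>0$. There is a nonzero graded ideal $J$ of $U(\fn)$, over a field of characteristic zero, such that for each $N$, the image of $\bigoplus_{\omega(\beta)\le N}\UU^+_\beta$ in $\UU_\chi/I$ has dimension
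\[\sum_{\omega(\beta)\le N}\dim(U(\fn)/J)_\beta.\]
\end{lem}
\begin{proof}
By Proposition~\ref{positive}, $I^+:=I\cap\UU^+$ is nonzero. Order $Q_+$ by means of $\omega$ as in Remark~\ref{reduction}. The set $\{\beta\mid\omega(\beta)\le N\}$ is a finite initial segment. So the intersection of $I^+$ with $\bigoplus_{\omega(\beta)\le N}\UU^+_\beta$ has dimension $\sum_{\omega(\beta)\le N}\dim\tp(I^+)_\beta$. We take $J:=\overline{\tp(I^+)}$.
\end{proof}

The quotient of $\UU$ by the ideal generated by all $E_i$ and $F_i$ is the commutative algebra $\FF[\Gamma/2Q]$. Our main theorem says that, in indefinite type, this algebra and $Z$ account for all prime ideals.

\begin{Thm}\label{main}
Let $\chi:\Gamma_0\to\FF^\times$ be a character.
\begin{itemize}
\item[(i)] If $A$ is indefinite, then each nonzero ideal of $\UU_\chi$ contains all $E_i$ and $F_i$.
\item[(ii)] If $A$ is affine, then $\UU_\chi/I$ has finite Gelfand--Kirillov dimension for each nonzero ideal $I$.
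\item[(iii)] The algebra $\UU_\chi$ is simple if and only if $\chi$ is nontrivial on $\Gamma_0\cap2Q$. In affine type, this condition reads $\chi(\delta)\ne\pm1$.
\item[(iv)] Let $A$ be indefinite.
\begin{itemize}
\item[(a)] The prime ideals of $\UU$ are the ideals $\fp\UU$, where $\fp$ is a prime ideal of $Z$, and the inverse images of the prime ideals of $\FF[\Gamma/2Q]$.
\item[(b)] If $\FF=\CC$, then the primitive ideals of $\UU$ are the ideals $\fp\UU$, where $\fp$ is a maximal ideal of $Z$, and the annihilators of the one dimensional modules. Each of them is the annihilator of a simple highest weight module.
\end{itemize}
\end{itemize}
\end{Thm}

\begin{rem}
Let $A$ be indefinite with $\det A\ne0$, for instance of type $E_{10}$, and let $\Gamma=Q$. Then $\Gamma_0=0$, so every $\UU$-module on which some $E_i$ or $F_i$ acts nontrivially is faithful. The algebra $\UU$ has exactly $2^r+1$ prime ideals, and all of them are primitive.
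\end{rem}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Let $I\ne0$ be an ideal of $\UU_\chi$. Take $J$ from Lemma~\ref{count} with $\omega=\omega^\circ$, and then take $\alpha$ from Theorem~\ref{gap}(ii). The image of $\UU^+_\alpha$ in $\UU_\chi/I$ has dimension less than $m_\alpha=\dim P_\alpha$. So $I\cap P_\alpha\ne0$, and Proposition~\ref{rootspace} gives $K_{2\alpha}-1\in I$.

If $K_{2\gamma}-1\in I$ and $(\gamma,\alpha_i)\ne0$, then conjugation by $K_{2\gamma}$ shows that $E_i,F_i\in I$. Taking their commutator gives $K_{2\alpha_i}-1\in I$. By (\ref{neg}), this applies to $\gamma=\alpha$ and some $i$. It then applies to $\gamma=\alpha_i$ and each neighbour of $i$. As the Dynkin diagram is connected, all $E_i$ and $F_i$ lie in $I$.

\smallskip
(ii) Let $\UU^\pm_{\le N}$ be the span of the monomials of degree at most $N$ in $\UU^\pm$. By Lemma~\ref{count} with $\omega=\hgt$ and Proposition~\ref{affine}, the dimension of the image of $\UU^+_{\le N}$ in $\UU_\chi/I$ is polynomially bounded. The same holds for $\UU^-_{\le N}$, because the automorphism $E_i\leftrightarrow F_i$, $K_\mu\mapsto K_{-\mu}$ identifies $\UU_\chi$ with $\UU_{\chi^{-1}}$.

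Fix a finite symmetric generating set of $\Gamma$ containing $0$ and the $\alpha_i$, and let $\UU^0_{\le N}$ be the span of the $K_\mu$ with $\mu$ a sum of $N$ of its elements. By the defining relations, a product of at most $N$ factors, each an $E_i$, an $F_i$ or an element of $\UU^0_{\le1}$, lies in $\UU^-_{\le N}\UU^0_{\le N}\UU^+_{\le N}$. So $\UU_\chi/I$ has polynomial growth.

\smallskip
(iii) The quotient of $\UU_\chi$ by all $E_i$ and $F_i$ is $\FF[\Gamma/2Q]/(K_\mu-\chi(\mu)\mid\mu\in\Gamma_0)$. It is nonzero exactly when $\chi$ is trivial on $\Gamma_0\cap2Q$. This proves that the condition is necessary and, by (i), that it is sufficient in indefinite type.

Let $A$ be affine and $\chi(\delta)^2\ne1$. Then $\chi(\delta)^{2n}\neq1$ for infinitely many $n\ge1$. By (\ref{heis}), the elements $h_{\pm n}$ for any $d$ such integers generate a copy of the $d$-th Weyl algebra. That algebra is simple, so it embeds in every nonzero quotient of $\UU_\chi$. Its Gelfand--Kirillov dimension is $2d$, and $d$ is arbitrary. By (ii), $\UU_\chi$ has no nonzero proper ideal.

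\smallskip
(iv)(a) Let $\fp$ be a prime ideal of $Z$, and let $\FF'$ be the field of fractions of $Z/\fp$. As $\UU$ is free over $Z$, the ring $\UU/\fp\UU$ embeds in its central localization $\UU':=\FF'\ot_Z\UU$. This is a central reduction of the quantized algebra over $\FF'$, so (i) applies to it. Since $E_1^2\ne0$, the ring $\UU'$ is prime, and hence $\fp\UU$ is a prime ideal.

Conversely, let $\mathcal P$ be a prime ideal of $\UU$ and put $\fp:=\mathcal P\cap Z$. If $\mathcal P\ne\fp\UU$, then $\mathcal P$ generates a nonzero ideal of $\UU'$. By (i), there is $z\in Z\setminus\fp$ with $zE_i,zF_i\in\mathcal P$ for all $i$. As $z$ is central and $\mathcal P$ is prime, all $E_i$ and $F_i$ lie in $\mathcal P$. So $\mathcal P$ comes from $\FF[\Gamma/2Q]$.

\smallskip
(iv)(b) Since $\UU$ has countable dimension over $\CC$, the algebra $Z$ acts on each simple module by scalars. By (a), the annihilator either is generated by a maximal ideal of $Z$ or contains all $E_i$ and $F_i$. In the second case, the module is one dimensional, and so is a highest weight module.

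Finally, let $\fp$ be the maximal ideal of $Z$ defined by $\chi$. As $\alpha_1\notin\Gamma_0$, we can extend $\chi$ to a character $\lambda$ of $\Gamma=\Gamma_0\oplus\Gamma_1$ with $\lambda(2\alpha_1)\ne1$. The highest weight vector $v$ of the simple module of highest weight $\lambda$ satisfies $E_1F_1v\ne0$. By (i), the annihilator of this module is $\fp\UU$.
\end{proof}

\end{document}
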